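\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nd}{\noindent}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\e}{{\bf e}}
\newcommand{\w}{{\bf w}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bd}{\boldsymbol{\epsilon}}
\newcommand{\Rn}{(\R_{\ge0})^n}
\newcommand{\inw}{\operatorname{in}_{\w}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\tv}{{\tilde v}}
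\newcommand{\te}{{\tilde e}}

\begin{document}

\title[Finite generation of initial algebras is undecidable]
{Finite generation of initial algebras with respect to a weight is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weight on the variables of a polynomial ring assigns to each subalgebra an initial algebra. Finite generation may be lost in this process, and it is a long-standing problem to tell when.

We prove that no effective criterion exists. No algorithm decides, for given homogeneous polynomials in $18$ variables, whether the algebra they generate has a finitely generated initial algebra for the weight $(0,\ldots,0,1)$. For arbitrary generators, the same holds for every fixed nonzero integer weight, and in particular for the algebra of leading forms. The case of monomial orders is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

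Let $k$ be a field of characteristic zero, $k[\x]=k[x_1,\ldots,x_n]$ the polynomial ring, and $\w\in\R^n$. We give the monomial $\x^{\bb}$ the weight $\w\cdot\bb$, and denote by $\inw f$ the sum of the terms of greatest weight in $f\ne0$. For a $k$-subalgebra $A$ of $k[\x]$, the polynomials $\inw f$ with $0\ne f\in A$ span a $k$-subalgebra $\inw A$, the {\it initial algebra} of $A$ (cf.~\cite[Chap.~11]{Sturmfels}, \cite{BC}). For $\w=(1,\ldots,1)$, this is the algebra of leading forms of $A$. If the entries of $\w$ are positive and linearly independent over $\Q$, then $\w$ defines a monomial order, and $\inw A$ is finitely generated exactly when $A$ has a finite SAGBI basis in the sense of \cite{RS} and \cite{KM}.

Unlike initial ideals, initial algebras can be infinitely generated. This already happens for $k[x_1+x_2,x_1x_2,x_1x_2^2]$ and $\w=(1,0)$ (cf.~\cite{RS}), and Sturmfels~\cite[Chap.~11]{Sturmfels} asked for criteria for finite generation. Answers are known for special families. Invariant rings of permutation groups and multiplicative invariants were treated in \cite{Gob}, \cite{Kuroda02}, \cite{Reich} and \cite{TT}. Kuroda~\cite{Kuroda21} constructed a large class of subalgebras with infinitely generated initial algebras, and Higashitani-Tani~\cite{HT} studied which monoids can occur. Kayser~\cite{Kayser} determined the complexity of subalgebra membership, and proposed the study of decision problems for initial algebras. If $A$ is generated by homogeneous polynomials, we can compute $\inw A$ degree by degree, and Hilbert series tell us when all the generators have been found. The difficulty is to recognize that this will never happen.

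In this paper, we show that this cannot be recognized by any algorithm. From a Turing machine, we construct a subalgebra $\sA$ generated by finitely many homogeneous polynomials in $18$ variables. For $\w=(0,\ldots,0,1)$, its initial algebra is finitely generated if and only if the machine halts from every configuration (Theorem~\ref{thm:main}). It follows that finite generation is undecidable for each fixed $\w\ne{\bf0}$ in $n\ge18$ variables whose entries span a $\Q$-vector space of dimension at most $n-16$. Moreover, the degrees of generators have no computable bound. We stress that weights defining a monomial order are not covered. We do not know whether the problem is decidable for a given order such as the lexicographic one.

Our algebras are defined by finitely many weighted degrees attached to a graph of lines. Each line acts on exponents by an affine reflection, and finite generation is governed by the bounded orbits of these reflections. Several ingredients have precedents. Infinitely generated algebras defined by degree functions appear in Mondal-Netzer~\cite{MN}. The symmetric functions over a covering tree in Section~\ref{sect:proof} are modelled on the theta series of cusp singularities (cf.~\cite{Tsu}, \cite{GHK}). The linear form $s_0z_0+s_1z_1$ used there adapts an idea of Winkelmann~\cite{Wink}. The encoding of Turing machines by affine maps is due to Moore~\cite{Moore} (see also \cite{BBKPT}).

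Section~\ref{sect:main} contains the construction and the statements. Section~\ref{sect:prel} collects preliminary lemmas. In Section~\ref{sect:proof}, we relate finite generation to bounded orbits, and in Section~\ref{sect:TM} we relate bounded orbits to Turing machines. Consequences are given in Section~\ref{sect:cons}.

\medskip

\nd{\bf Notation}\quad
Vectors are compared coordinatewise, $|\m|:=\max_i|m_i|$, and $\e_1,\ldots,\e_n$ is the standard basis of $\R^n$. For $v\in k^n$ and $f\in k[\y]=k[y_1,\ldots,y_n]$, we denote by $\supp_vf$ the set of exponents in the expansion of $f$ in powers of $\y-v$, and by $\ord_vf$ the order of vanishing of $f$ at $v$.

\section{Construction and main result}\label{sect:main}

Let $n\ge3$. A {\it reflection graph} is a finite graph $(V,E)$ without isolated vertices, together with the following data.

\smallskip

\nd(A1) $V$ is a subset of $\Z^n$. The ends of each $e\in E$ differ in exactly one coordinate $j(e)$, the {\it direction} of $e$. The line $\ell_e$ through them contains no other vertex, and two such lines meet only if the edges have a common end.

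\smallskip

\nd(A2) Each $e\in E$ carries an affine function
$U_e(\m)=\kappa_e+\sum_{i\ne j(e)}\beta_{e,i}m_i$
with rational coefficients, where $\beta_{e,i}\ge2(\#V+\#E)$.

\smallskip

By (A1), the edges at a vertex have distinct directions. Let $\sigma_e$ be the involution of $\R^n$ which replaces $m_{j(e)}$ by $U_e(\m)-m_{j(e)}$. By a {\it walk}, we mean one that never returns along the edge just used. The {\it images} of $\m\in\R^n$ along a walk $e_1,e_2,\ldots$ are $\m$, $\sigma_{e_1}(\m)$, $\sigma_{e_2}\sigma_{e_1}(\m),\ldots$. For $v\in V$, let $\Ad_v$ be the set of $\m$ whose images along all walks from $v$ are nonnegative. This set is convex.

A {\it bounded orbit} is a two-sided infinite walk $(v_l)_{l\in\Z}$ with a bounded sequence $\m_l\in\Ad_{v_l}$ whose consecutive terms are related by the reflections of the walk. We call it {\it aperiodic} if there is an infinite set of indices with the following property: for $l<l'$ in this set with $v_l=v_{l'}$, no positive power of the composite of the reflections from $v_l$ to $v_{l'}$ fixes $\m_l$.

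Choose positive rational numbers $C$, $\theta:=nC$ and $d$ such that
\begin{equation}\label{eq:const}
(\beta_{e,i}-3)C\ge|\kappa_e|,\qquad d>|\kappa_e|,\qquad
c_{e,i}:=(d-\kappa_e)/\beta_{e,i}>n\theta
\end{equation}
for all $e$ and $i\ne j(e)$. Multiplying $C$, $d$ and all $\kappa_e$ by a positive integer only rescales the orbits. So we may assume that $\theta$, $d$, $\kappa_e$ and $c_{e,i}$ are integers. For $c:=\max c_{e,i}$, we have $(\#V+\#E)c\le d$ by (A2).

Let $e\in E$ and $j=j(e)$, and let $\ell_e$ be defined by $y_i=a_{e,i}$ for $i\ne j$. For $\bb=(b_i)_{i\ne j}$, we write $\y_e^{\bb}:=\prod_{i\ne j}(y_i-a_{e,i})^{b_i}$ and $\beta_e\cdot\bb:=\sum_{i\ne j}\beta_{e,i}b_i$. We define a weighted degree by
$$
\delta_e\Bigl(\sum\nolimits_{\bb}h_{\bb}(y_j)\y_e^{\bb}\Bigr):=\sup\nolimits_{\bb}(\deg h_{\bb}-\beta_e\cdot\bb),
$$
and set
$$
R_N:=\{f\in k[\y]\mid \deg_{y_i}f\le Nd\ \ (\forall i),\quad\delta_e(f)\le N\kappa_e\ \ (\forall e)\}.
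$$
For $N\ge1$, let $H_e(N):=\{\bb\mid\beta_e\cdot\bb<N(d-\kappa_e)\}$, and let $I_e(N)$ be the ideal generated by the $\y_e^{\bb}$ with $\bb\notin H_e(N)$. By (\ref{eq:const}),
\begin{equation}\label{eq:deep}
\bb\notin H_e(N)\quad\text{implies}\quad b_i>N\theta\ \text{ for some }i\ne j(e).
\end{equation}
Let $D$ be the space of $f\in\bigcap_eI_e(1)$ with $\deg_{y_i}f\le d$ for all $i$. Then $D\subset R_1$, and $\ord_vf>\theta$ for all $f\in D$ and $v\in V$.

We need some explicit elements of $D$. Let $\bar\ell_e$ be the closure of $\ell_e$ in $(\PP^1)^n$, and let $P\in(\PP^1)^n$. For each $e$ with $P\notin\bar\ell_e$, choose $i\ne j(e)$ with $P_i\ne a_{e,i}$, and form the product of the factors $(y_i-a_{e,i})^{c_{e,i}}$. Multiply it by powers of the $y_i$ with $P_i=\infty$, so that its degree in each of these variables becomes $d$. We call the result $f_P$. If $P$ is on no $\bar\ell_e$, then $f_P\in D$. If $P$ is the point at infinity of $\bar\ell_e$, then
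$$
f_{e,i}:=(y_i-a_{e,i})^{c_{e,i}}f_P\in D\quad\text{and}\quad\delta_e(f_{e,i})=\kappa_e
\qquad(i\ne j(e)).
$$

For $f\in R_N$, put $f^h:=(q_1\cdots q_n)^{Nd}f(p_1/q_1,\ldots,p_n/q_n)$. This is a form of degree $Nnd$ in $2n$ variables. The forms $f^h$ with $f\in D$ have no common zero in $(\PP^1)^n$ outside the curves $\bar\ell_e$, and hence no common factor. Therefore, we can find $s_0,s_1\in D$ with rational coefficients such that $s_0^h$ and $s_1^h$ are coprime, and $\delta_e(s_0)=\kappa_e$ for all $e$. We set
$$
\eta_v:=\min\{\ord_vs_0,\ord_vs_1\}-\theta\ge1,
$$
$$
R_{N,M}:=\{f\in R_N\mid\ord_vf\ge N\theta-M\eta_v\ \ (\forall v\in V)\}
$$
for $N,M\ge0$, and $S:=\bigoplus_NR_{N,0}^h$. Finally, with two more variables $\xi$ and $\xi'$, we define
$$
\sA:=S[\,\xi^{nd+1}-s_1^h\xi',\ s_0^h\xi'\,]\subset k[p_1,q_1,\ldots,p_n,q_n,\xi,\xi'].
$$
Let $\w:=(0,\ldots,0,1)$, so that $\xi'$ is the only variable of nonzero weight.

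\begin{thm}\label{thm:fg}
The $k$-algebra $\sA$ is generated by finitely many homogeneous polynomials over $\Q$, which can be computed from the reflection graph.
\end{thm}

\begin{thm}\label{thm:crit}
{\rm(i)} If there is no bounded orbit, then $\inw\sA$ is finitely generated.

\nd{\rm(ii)} If there is an aperiodic bounded orbit, then $\inw\sA$ is not finitely generated.
\end{thm}

A Turing machine is {\it mortal} if it halts from every state and every content of its two-sided infinite tape. Hooper~\cite{Hooper} proved that no algorithm decides whether a given machine is mortal.

\begin{thm}\label{thm:TM}
From a Turing machine, we can compute a reflection graph with $n=8$ which has no bounded orbit if the machine is mortal, and has an aperiodic bounded orbit otherwise.
\end{thm}

These three theorems and Hooper's theorem give our main result.

\begin{thm}\label{thm:main}
Let $\w=(0,\ldots,0,1)$. From a Turing machine, we can compute homogeneous $f_1,\ldots,f_r\in\Q[x_1,\ldots,x_{18}]$ such that $\inw k[f_1,\ldots,f_r]$ is finitely generated if and only if the machine is mortal. In particular, finite generation of this initial algebra is undecidable.
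\end{thm}

\section{Preliminary}\label{sect:prel}

We say that $\m$ is {\it large for} $e$ if $\m\ge{\bf0}$, $|\m|\ge C$, and $m_i=|\m|$ for some $i\ne j(e)$. In this case, $U_e(\m)\ge3|\m|$ by (\ref{eq:const}). Since consecutive edges have different directions, we get the following.

\smallskip

\nd(1$^\circ$) If $\m$ is large for $e$, then the $j(e)$-th coordinate of $\sigma_e(\m)$ is at least $2|\m|$. Along every walk starting with $e$, the images stay nonnegative and their norms at least double at each step. The same holds for the linear parts $\sigma_e^0$ of the reflections, with $\m\ne{\bf0}$ in place of $|\m|\ge C$.

\smallskip

\nd(2$^\circ$) If a nonnegative image has norm at least $C$ and greater than that of the preceding image, then it is large for every possible next edge. Every point of a bounded orbit has norm less than $C$, since otherwise it is large for one of its two edges in the walk.

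\smallskip

The {\it basic points} at $v$ are the points $\theta(\e_i+\e_{i'})$ with $i\ne i'$, and the points $\theta\e_i$ for which no edge at $v$ has direction $i$. They are large for every edge at $v$. The next remark is immediate.

\smallskip

\nd(3$^\circ$) Suppose that $\m\ge{\bf0}$ and that, for each edge $e$ at $v$, we have $m_i\ge\theta$ for some $i\ne j(e)$. Then $\m\ge\m'$ for some basic point $\m'$ at $v$.

\smallskip

For $0\le\mu\le\theta$, let $\Ad_v(\mu)$ be the set of $\m\in\Ad_v$ such that each image of $\m$, at a vertex $v'$, has coordinate sum at least $\theta-\mu\eta_{v'}$. This set contains the basic points, and $\Ad_v(\theta)=\Ad_v$. Let $C_1$ be the maximum of $\theta$ and the numbers $U_e(\theta,\ldots,\theta)$, and put
$$
\Pi_v:=\{(\m,\mu)\mid0\le\mu\le\theta,\ \m\in\Ad_v(\mu),\ |\m|\le C_1\}.
$$
For $\m\in\Ad_v$, we have $m_{j(e)}\le U_e(\m)$ for every edge $e$ at $v$. Hence, by (3$^\circ$), each $\m\in\Ad_v(\mu)$ satisfies $\m\ge\m'$ for some $\m'$ with $(\m',\mu)\in\Pi_v$. We call $\m\in\Ad_v$ {\it escaping} if its images are unbounded along every infinite walk from $v$.

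\begin{lem}\label{lem:polytope}
{\rm(i)} If there is no bounded orbit, then $\Pi_v$ is a rational polytope, and $\m$ is escaping for each $(\m,\mu)\in\Pi_v$.

\nd{\rm(ii)} Without any assumption, the same holds for $\Pi_v\cap\{\mu=0\}$, and this polytope can be computed.
\end{lem}

\begin{proof}
(i) Define a rational polytope $\Pi_v^T$ like $\Pi_v$, but using only walks of length at most $T$. We claim that, for some $T$, each point of $\Pi_v^T$ has an image of norm greater than $C_1$ on each walk of length $T$. By (1$^\circ$) and (2$^\circ$), the images after the first such one are nonnegative, and their norms exceed $\theta$ and keep doubling. So the claim gives $\Pi_v=\Pi_v^T$ and proves (i).

If the claim fails, then for each $T$ we get a walk of length $T$ with images of norm at most $C_1$. The middle image satisfies the defining conditions for walks of length at most $T/2$. Center the walks at their middles and pass to a convergent subsequence. The limit is a bounded orbit, a contradiction.

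(ii) For $\mu=0$, the points of this limit orbit have coordinate sum at least $nC$, contrary to (2$^\circ$). So a suitable $T$ exists, and each $T$ can be tested by linear programming.
\end{proof}

The next lemma explains why reflections appear.

\begin{lem}\label{lem:upper}
Let $N\ge1$, $0\ne f\in R_{N,M}$ and $\mu:=\min\{M/N,\theta\}$. Then every minimal element of $N^{-1}\supp_vf$ belongs to $\Ad_v(\mu)$.
\end{lem}

\begin{proof}
Put $\Sigma_v:=N^{-1}\supp_vf$. Let $\m'$ be minimal in $\Sigma_v$, and let $e=vv'$ have direction $j$. The coefficient of $\prod_{i\ne j}(y_i-v_i)^{Nm'_i}$ in $f$ is a nonzero polynomial in $y_j$ of degree at most $NU_e(\m')$, which has order $Nm'_j$ at $v_j$. This bounds its order at $v'_j$, so
\begin{equation}\label{eq:step}
\text{some minimal element of $\Sigma_{v'}$ is $\le\sigma_e(\m')$.}
\end{equation}

Now let $\m_0$ be minimal in $\Sigma_v$, with images $\m_0,\ldots,\m_r$ along a walk $v_0,\ldots,v_r$. It suffices to show that some element of $\Sigma_{v_r}$ is $\le\m_r$, and we use induction on $r$. Among all $l<r$ and all minimal $\m'\in\Sigma_{v_l}$ with $\m'\le\m_l$, choose a pair for which $\bd:=\m_l-\m'$ has the greatest norm. If $\bd={\bf0}$, then $\m_{r-1}$ is itself minimal in $\Sigma_{v_{r-1}}$, and (\ref{eq:step}) applies.

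Otherwise $l>0$, and $|\bd|=\epsilon_i$ for some $i$. One of the two edges of the walk at $v_l$, say $e$, has direction different from $i$. By (1$^\circ$), we have $\sigma_e^0(\bd)\ge{\bf0}$ and $|\sigma_e^0(\bd)|>|\bd|$. By (\ref{eq:step}), a minimal element at the other end of $e$ is $\le\sigma_e(\m_l)-\sigma_e^0(\bd)$. By the choice of the pair, this end must be $v_r$, and we are done.
\end{proof}

Let $B_e$ be the ring of formal series $\sum_{\bb}h_{\bb}(y_{j(e)})\y_e^{\bb}$ with polynomial coefficients. Its elements can be expanded at any point of $\ell_e$. A family $(h_e)\in\prod_eB_e$ is {\it compatible} if, at each $v\in V$, the $h_e$ for the edges at $v$ have the same expansion $h_v$.

\begin{lem}\label{lem:lift}
Let $N\ge1$, and let $(h_e)$ be compatible with $\delta_e(h_e)\le N\kappa_e$. Then there exists $f\in R_N$ such that $f\equiv h_e\pmod{I_e(N)B_e}$ for all $e$.
\end{lem}

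\begin{proof}
Put $q:=Nc$, $\Lambda_i:=\{v_i\mid v\in V\}$ and $F_i:=\prod_{a\in\Lambda_i}(y_i-a)^q$. Then $\deg F_i\le Nd$, and $(y_i-a_{e,i})^q\in I_e(N)$ for $i\ne j(e)$. By (A1) and the Chinese remainder theorem, there exists $f_0$ with $\deg_{y_i}f_0<\deg F_i$ for all $i$ such that
$$
f_0\equiv h_e\quad\text{modulo}\quad((y_1-P_1)^q,\ldots,(y_n-P_n)^q)
$$
for every $e$ and every $P\in\ell_e\cap\prod_i\Lambda_i$. For $\bb\in H_e(N)$, the coefficient $h_{e,\bb}$ of $\y_e^{\bb}$ in $h_e-f_0$ has degree at most $Nd$, and is divisible by $F_{j(e)}$.

Let $\chi_{i,a,b}(y_i)$ be the polynomial of degree less than $\deg F_i$ which is congruent to $(y_i-a)^b$ modulo $(y_i-a)^q$, and to $0$ modulo $(y_i-a')^q$ for the other $a'\in\Lambda_i$. Set
$$
f_e:=\sum_{\bb\in H_e(N)}h_{e,\bb}\prod_{i\ne j(e)}\chi_{i,a_{e,i},b_i}.
$$
Then $f_e\equiv h_e-f_0$ modulo $I_e(N)B_e$. For $e'\ne e$, the polynomial $f_e$ is divisible by $(y_i-a_{e',i})^q$ for some $i\ne j(e')$. Indeed, we take $i=j(e)$ if $j(e)\ne j(e')$, and an $i$ with $a_{e,i}\ne a_{e',i}$ otherwise. Hence $f:=f_0+\sum_ef_e$ satisfies the congruences, and has degree at most $Nd$ in each variable. Finally, $\delta_e(f)\le N\kappa_e$ follows from the congruence for the terms with $\bb\in H_e(N)$, and from the degree bound for the other terms.
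\end{proof}

\section{Proof of Theorems~\ref{thm:fg} and \ref{thm:crit}}\label{sect:proof}

Our algebras are defined over $\Q$, and their finite generation is not affected by extending the field. So we assume that $k$ is algebraically closed. We first study the subalgebras
$$
R:=\bigoplus_NR_Nt^N\quad\text{and}\quad\sR:=\bigoplus_{N,M}R_{N,M}t^Nu^M
$$
of $k[\y,t,u]$. They are integrally closed, as they are cut out of polynomial rings by valuations. So is $S\cong\bigoplus_NR_{N,0}t^N$.

An {\it arc} is a $k$-algebra homomorphism $\alpha:k[\y,t,u]\to k((\zeta))$ which kills none of $t$, $u$ and $y_i-v_i$ for $v\in V$. We put $\nu:=\ord_\zeta\circ\,\alpha$ and $\omega_i:=\max\{0,-\nu(y_i)\}$, and let $P\in(\PP^1)^n$ be the limit of $\alpha(\y)$ at $\zeta=0$. If $P\in\bar\ell_e$, we write $\nu_i:=\nu(y_i-a_{e,i})>0$ for $i\ne j(e)$.

We say that $\alpha$ is of {\it type I} if $P$ is on no $\bar\ell_e$, or if $P$ is the point at infinity of some $\bar\ell_e$ and $\nu_i\le\beta_{e,i}\omega_{j(e)}$ for some $i\ne j(e)$.

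\smallskip

\nd(4$^\circ$) For $\alpha$ of type I, there exists $f\in D$ with $\nu(h)\ge N\nu(f)$ for all $h\in R_N$.

\smallskip

\nd In the first case, we take $f_P$, for which $\nu(f_P)=-d\sum_i\omega_i$. In the second case, put $j:=j(e)$ and choose $i$ minimizing $\rho:=\nu_i/\beta_{e,i}$, so that $\rho\le\omega_j$. A term $y_j^a\y_e^{\bb}$ of $h$ satisfies $a\le Nd$ and $\beta_e\cdot\bb\ge a-N\kappa_e$. Its value is therefore at least
$$
\rho(a-N\kappa_e)-\omega_ja\ge N(\rho(d-\kappa_e)-\omega_jd)=N\nu(f_{e,i}).
$$

All other arcs are of {\it type II}. To such an arc, we attach a vertex $v$ and an affine function $\lambda$ as follows.

\smallskip

\nd(a) If $P$ is a vertex, then $v:=P$ and $\lambda(\m):=\sum_i\nu(y_i-v_i)m_i$.

\nd(b) Otherwise, $P$ is on exactly one $\bar\ell_e$. We let $v$ be an end of $e$, and set $\lambda(\m):=\sum_{i\ne j(e)}\nu_im_i-\omega_{j(e)}U_e(\m)$.

\smallskip

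\nd The coefficients of all $m_i$ in $\lambda$ are positive, except that $m_{j(e)}$ does not occur in case (b). Hence $\alpha$ extends by convergence to $k[[\y-v]]$ in case (a), and to the $h\in B_e$ with $\delta_e(h)<\infty$ in case (b). In case (b), a term $y_{j(e)}^a\y_e^{\bb}$ with $\delta_e\le N\kappa_e$ has value at least $N\lambda(\bb/N)$. Let $\lambda_0$ be the minimum of $\lambda$ on the basic points at $v$. Lemma~\ref{lem:upper} gives (5$^\circ$) below, and (\ref{eq:deep}) and (3$^\circ$) give (6$^\circ$).

\smallskip

\nd(5$^\circ$) Let $h\in R_{N,M}$ with $N\ge1$, and put $\mu:=\min\{M/N,\theta\}$. Then $\nu(h)\ge N\lambda(\m)$ for some $\m$ with $(\m,\mu)\in\Pi_v$.

\smallskip

\nd(6$^\circ$) In Lemma~\ref{lem:lift}, we have $\nu(f-h_v)>N\lambda_0$ in case (a), and $\nu(f-h_e)>N\lambda_0$ in case (b).

\smallskip

The following lemma is the converse of (5$^\circ$) for escaping points.

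\begin{lem}\label{lem:exist}
Let $\mu$ and $\m\in\Ad_v(\mu)$ be rational, with $\m$ escaping. Then we can compute $N,r_0\ge1$ with $N\mu\in\Z$, for which there exist $f_r\in R_{rN,rN\mu}$ $(1\le r\le r_0)$ with the following property. If an arc of type II has vertex $v$ and $\lambda(\m)\le\lambda_0$, then $\nu(f_r)\le rN\lambda(\m)$ for some $r$.
\end{lem}

\begin{proof}
Consider the universal covering tree of the graph, rooted at a point over $v$. By K\"onig's lemma, (1$^\circ$) and (2$^\circ$), there exists $T\ge1$ such that the images of $\m$ at depth $T$ have norm greater than $\theta$ and are large for all outgoing edges. For a vertex $\tv$ of depth at most $T$, let $\m_\tv$ be the image of $\m$. Beyond depth $T$, we instead replace the $j(e)$-th coordinate by twice the norm when crossing an edge over $e$. By (1$^\circ$), for an edge $\te=\tv\tv'$ over $e$ with direction $j$, we have
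\begin{equation}\label{eq:sum}
m_{\tv,j}+m_{\tv',j}\le U_e(\m_\tv),
\end{equation}
with equality up to depth $T$. Beyond depth $T$, two coordinates of $\m_\tv$ exceed $\theta$, and the second largest coordinate tends to infinity with the depth. Choose $N$ so that $N\mu$ and all $N\m_\tv$ are integral. Let $r_0$ be the number of vertices of depth at most $T$.

For $\te=\tv\tv'$ over $e=v_1v_2$ with direction $j$, we define
$$
\phi_\te:=(\y-v_1)^{N\m_\tv}(y_j-v_{2,j})^{Nm_{\tv',j}}.
$$
This is symmetric in the two ends, and $\delta_e(\phi_\te)\le N\kappa_e$ by (\ref{eq:sum}). At $v_1$, it is $(\y-v_1)^{N\m_\tv}$ times a unit. We claim that there exist $g_\te\in B_e$, with $\delta_e(g_\te)\le0$ and nonzero constant term, such that the series $\psi_\te:=\phi_\te g_\te$ for the edges at each $\tv$ have a common expansion $\psi_\tv$.

We make the units $\psi_\te/(\y-v_1)^{N\m_\tv}$ agree degree by degree. In degree $0$, this is achieved by constants $g_\te$, since we work on a tree. Suppose that they agree in degrees less than $q\ge1$ at all vertices, and let $(\y-v_1)^{\bb}$ have degree $q$. For all edges at $\tv$ with at most one exception, the direction $j$ satisfies $b_j\le\max_{i\ne j}b_i$. For such an edge, the polynomial
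$$
(\y-v_1)^{\bb}(y_j-v_{2,j})^{b_j+1}
$$
has $\delta_e\le0$, because $\beta_{e,i}\ge3$. Its lowest form at $v_1$ is a nonzero multiple of $(\y-v_1)^{\bb}$, and its order at $v_2$ is $q+1$. By adding multiples of these polynomials to the $g_\te$, we obtain agreement in degree $q$ at all vertices at once. The corrections vanish along $\ell_e$ to order at least $q/2$, so the process converges. This proves the claim.

Let $h_{r,e}$ be the $r$-th elementary symmetric function of the $\psi_\te$ over $e$. It converges in $B_e$, since the orders of the $\psi_\te$ along $\ell_e$ tend to infinity. We have $\delta_e(h_{r,e})\le rN\kappa_e$. The expansion of $h_{r,e}$ at an end $v_1$ is the $r$-th elementary symmetric function of the $\psi_\tv$ over $v_1$, which has order at least $rN(\theta-\mu\eta_{v_1})$. Thus the family is compatible, and Lemma~\ref{lem:lift} yields $f_r\in R_{rN}$. By (\ref{eq:deep}), $f_r$ lies in $R_{rN,rN\mu}$.

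Now take an arc as in the statement. Consider the $\psi_\tv$ over $v$ in case (a), and the $\psi_\te$ over $e$ in case (b). In both cases they are indexed by the $\tv$ over $v$. The member indexed by $\tv$ has value at least $N\lambda(\m_\tv)$, with equality at the root. Beyond depth $T$, this value exceeds $N\lambda_0$. So the least value $\nu_*$ satisfies $\nu_*\le N\lambda(\m)\le N\lambda_0$, and is attained by exactly $r$ members for some $1\le r\le r_0$. The $r$-th elementary symmetric function then has value $r\nu_*$. By (6$^\circ$), we get $\nu(f_r)=r\nu_*\le rN\lambda(\m)$.
\end{proof}

\begin{prop}\label{prop:fg}
{\rm(i)} If there is no bounded orbit, then $\sR$ is finitely generated.

\nd{\rm(ii)} $S$ is always finitely generated, and its generators can be computed.
\end{prop}

\begin{proof}
(i) By Lemma~\ref{lem:polytope}, we can apply Lemma~\ref{lem:exist} to every vertex $(\m,\mu)$ of every polytope $\Pi_v$. Let $\sR'\subset\sR$ be generated by $Dt$, $u$, and the resulting elements $f_rt^{rN}u^{rN\mu}$. Its field of fractions is $k(\y,t,u)$, since $D$ contains a polynomial $f$ together with all $y_if$. It suffices to show that $\sR$ is contained in the normalization of $\sR'$, which is a finite $\sR'$-module.

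An element outside the normalization has a pole along a prime divisor of its spectrum. A general curve transversal to this divisor gives an arc for which $\nu$ is nonnegative on $\sR'$ and negative on that element. So let $\nu\ge0$ on $\sR'$, and let $h\in R_{N,M}$ with $N\ge1$. We show that $\nu(ht^Nu^M)\ge0$.

For an arc of type I, this follows from (4$^\circ$). For an arc of type II, (5$^\circ$) and $\nu(u)\ge0$ show that $\nu(ht^Nu^M)/N$ is at least the minimum of
$$
\lambda(\m)+\nu(t)+\mu\nu(u)
$$
on $\Pi_v$. This minimum is attained at a vertex $(\m,\mu)$. We have $\lambda(\m)\le\lambda_0$, since $\Pi_v$ contains the basic points at every level $\mu$. By Lemma~\ref{lem:exist}, one of the generators of $\sR'$ has value at most a positive multiple of this minimum. Hence the minimum is nonnegative.

(ii) The same argument with $\mu=0$ and without $u$ gives a computable $N_1$ such that $S$ is the normalization of the algebra generated by the $R_{N,0}^h$ with $N\le N_1$. These spaces are computed by linear algebra over $\Q$, and normalizations are computable (cf.~\cite{dJ}).
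\end{proof}

Theorem~\ref{thm:fg} follows from (ii).

\begin{prop}\label{prop:nfg}
If $R$ is finitely generated, then there is no aperiodic bounded orbit.
\end{prop}

\begin{proof}
Let $Q_v$ be the convex hull of the sets $N^{-1}\supp_vf+\Rn$ for $N\ge1$ and $0\ne f\in R_N$. It suffices to let $f$ run over generators of $R$, so $Q_v$ is a polyhedron. We claim that $Q_v=\Ad_v+\Rn$.

Lemma~\ref{lem:upper} gives ``$\subset$''. Conversely, take $\m\in\Ad_v$ and $\varepsilon>0$, and choose $\bd\in[\varepsilon,2\varepsilon]^n$ with $\m+\bd$ rational. The images of $\bd$ under the linear parts are nonnegative and grow along every walk, by (A2) and (1$^\circ$). So $\m+\bd$ is an escaping point of $\Ad_v$. Consider an arc with $\alpha(y_i)=v_i+\zeta^{n_i}$, where the $n_i$ are arbitrary positive integers. Apply Lemma~\ref{lem:exist} to $\m+\bd$ if $\lambda(\m+\bd)\le\lambda_0$, and to a basic point attaining $\lambda_0$ otherwise. We get $\min_{Q_v}\lambda\le\lambda(\m+\bd)$. As $\varepsilon$ and the $n_i$ are arbitrary, $\m$ belongs to $Q_v$.

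Now let $(v_l,\m_l)$ be a bounded orbit. Let $F_l$ be the convex set of points of $\Ad_{v_l}$ whose images along this two-sided walk are bounded. It is bounded by (2$^\circ$). We show that it is a face of $Q_{v_l}$. Suppose that a point of $F_l$ is the midpoint of $\m'+\bd'$ and $\m''+\bd''$, where $\m',\m''\in\Ad_{v_l}$ and $\bd',\bd''\ge{\bf0}$. If $\bd'+\bd''\ne{\bf0}$, then by (1$^\circ$) its images under the linear parts are nonnegative and unbounded in one of the two directions of the walk. This is impossible, since the images of $\m'$ and $\m''$ are nonnegative. So $\bd'=\bd''={\bf0}$. By nonnegativity again, $\m'$ and $\m''$ lie in $F_l$.

There are only finitely many faces. Hence every infinite set of indices contains $l<l'$ with $v_l=v_{l'}$ and $F_l=F_{l'}$. The composite of the reflections from $v_l$ to $v_{l'}$ is an affine bijection of $F_l$ onto $F_{l'}$, so it permutes the vertices of the polytope $F_l$. A positive power of it is the identity on $F_l$, and fixes $\m_l$.
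\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:crit}$]
We identify $f\in R_N$ with $f^h$. Let $z_0$ and $z_1$ be variables, and let $\iota$ be the injective substitution
$$
z_0\mapsto\xi^{nd+1}-s_1\xi',\qquad z_1\mapsto s_0\xi'.
$$
Then $\sA=\iota(S[z_0,z_1])$. The polynomial $g:=s_0z_0+s_1z_1$ is prime, and $\iota(g)=s_0\xi^{nd+1}$. The ring $S[z_0,z_1]$ is bigraded by $N$ and the degree in $z_0,z_1$, and $\iota$ sends distinct bidegrees to polynomials without common monomials. Hence $\inw\sA$ is spanned by the $\inw\iota(G)$ with $G$ bihomogeneous. Writing $G=g^MF$ with $g\nmid F$, we have
\begin{equation}\label{eq:in}
\inw\iota(G)=(s_0\xi^{nd+1})^MF(-s_1\xi',s_0\xi').
\end{equation}
Extend $\delta_e$ and $\ord_v$ by giving $z_0$ and $z_1$ the value $0$. Then $\delta_e(g)=\kappa_e$ and $\ord_vg=\theta+\eta_v$. Therefore, if the coefficients of $F$ are forms of degree $Nd$ in each pair $(p_i,q_i)$, then
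\begin{equation}\label{eq:div}
g^MF\in S[z_0,z_1]\iff\text{all coefficients of $F$ belong to $R_{N,M}$.}
\end{equation}

(i) By (\ref{eq:in}) and (\ref{eq:div}), $\inw\sA$ is the image of $\sR[z_0,z_1]$ under the homomorphism
$$
ft^Nu^M\mapsto f\cdot(s_0\xi^{nd+1})^M,\qquad z_0\mapsto-s_1\xi',\qquad z_1\mapsto s_0\xi'.
$$
So it is finitely generated by Proposition~\ref{prop:fg}.

(ii) Suppose that $\inw\sA$ is generated by finitely many $\inw\iota(G_i)$, where $G_i=g^{M_i}F_i$ as above. Let $G$ be bihomogeneous and exactly divisible by $g^M$. By (\ref{eq:in}), we can subtract from $G$ a linear combination of monomials in the $G_i$, of the same bidegree and each divisible by $g^M$, so that the difference is divisible by $g^{M+1}$. This process terminates, since the degree in $z_0,z_1$ is fixed. Hence $G/g^M$ is a polynomial in $g$ and the $F_i$.

For $f\in R_N=R_{N,\theta N}$, we apply this to $G=g^{\theta N}f$ and set $z_0=z_1=0$. We see that the $F_i(0,0)$ generate $R$. This contradicts Proposition~\ref{prop:nfg}.
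\end{proof}

\section{Proof of Theorem~\ref{thm:TM}}\label{sect:TM}

We first replace the machine by affine maps. Consider a finite directed graph $\Delta$ in which every vertex has two incoming and two outgoing arrows. Suppose that each arrow $a$ carries an affine map $\Phi_a$ of $\R^4$ with determinant $1$, and finitely many nonconstant affine functions, its {\it guards}, all over $\Q$. For $\gamma\in\R$, a {\it $\gamma$-trajectory} is a two-sided directed path $(a_l)$ with points $W_l\in\R^4$ such that $W_{l+1}=\Phi_{a_l}(W_l)$, and $h(W_l)\ge\gamma$ for every guard $h$ of $a_l$.

\begin{lem}\label{lem:affine}
From a Turing machine, we can compute such a graph $\Delta$ and a rational number $0<\gamma<1$ with the following properties.

\nd{\rm(i)} If all guards of $a$ are $\ge-\gamma$ at $W$, then $W$ and $\Phi_a(W)$ lie in $[0,3]^4$.

\nd{\rm(ii)} If the machine is mortal, then there is no $(-\gamma)$-trajectory.

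\nd{\rm(iii)} Otherwise, there is a $\gamma$-trajectory in $[1,2]^4$ such that, whenever $a_l,\ldots,a_{l'}$ is a closed path, no positive power of $\Phi_{a_{l'}}\circ\cdots\circ\Phi_{a_l}$ fixes $W_l$.
\end{lem}

\begin{proof}
Let the alphabet be $\{0,\ldots,b-1\}$. Put $B:=2b$, $\gamma:=1/(8B)$ and $J_s:=[2s/B,(2s+1)/B]$. Write $W=(1+X,1+Y,(3/2,3/2)+Z)$ with $Z\in\R^2$. Let $\Omega$ be the rotation with cosine $3/5$ and sine $4/5$, which has infinite order.

We start with the pairs (state, scanned symbol) as vertices. Suppose that the instruction for $(q,s)$ is to write $s'$, move right and enter the state $q'$. For each symbol $s''$, draw an arrow from $(q,s)$ to $(q',s'')$ with the map
$$
(X,Y,Z)\mapsto(BX-2s'',\ (Y+2s')/B,\ \Omega Z)
$$
and the box $J_{s''}\times[0,1]\times[-1/2,1/2]^2$. For a move to the left, interchange $X$ and $Y$. Next, replace each vertex by a binary in-tree followed by a binary out-tree, whose arrows carry the identity and the box $[0,1]^2\times[-1/2,1/2]^2$. Then all in-degrees and out-degrees are at most two. Complete them to two by adding arrows with the identity and the empty box $\{X\ge1,\ X\le0\}$. Each inequality defining a box has the form $h_0\ge0$, where $h_0$ is a constant plus or minus a coordinate. We take the functions $h_0+\gamma$ as guards. Then (i) is clear.

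(ii) Consider a $(-\gamma)$-trajectory from time $0$ on. It uses infinitely many arrows of the first kind. Each of these pushes a symbol on one half of the tape and claims to pop a symbol from the other. Suppose that a push of $s'$, say on the $Y$ side, is matched by a later pop of $s''$. By induction, the operations on $Y$ between them cancel. So, just before the pop, $Y$ is within $2\gamma$ of both $J_{s'}$ and $J_{s''}$, and hence $s'=s''$. The unmatched pops then define an initial tape from which the machine runs forever.

(iii) An infinite run yields a two-sided infinite run by compactness. Put $X:=\sum_{i\ge1}2s_iB^{-i}$, where $s_1,s_2,\ldots$ are the symbols to the right of the head. Define $Y$ likewise from the left, and take $Z=(1/4,0)$ at time $0$. This gives a $\gamma$-trajectory. Each closed path in it rotates $Z$ by a positive power of $\Omega$.
\end{proof}

The next lemma writes an affine map as a recurrence with positive coefficients.

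\begin{lem}\label{lem:control}
Let $\Psi$ be an affine map of $\Q^6$ with determinant $1$, and $\mathscr{H}$ a finite set of nonconstant affine functions on $\Q^6$. Then we can find $L\ge40$, in any prescribed class modulo $8$, and affine functions $\varphi_1,\ldots,\varphi_{L+6}$ over $\Q$ with the following properties.

\nd{\rm(i)} $(\varphi_1,\ldots,\varphi_6)={\rm id}$ and $(\varphi_{L+1},\ldots,\varphi_{L+6})=\Psi$.

\nd{\rm(ii)} For $0\le l<L$, we have $\sum_{i=0}^6\rho_{l,i}\varphi_{l+1+i}=\gamma_l$ with $\gamma_l\in\Q$, $\rho_{l,i}\in\Q_{>0}$ and $\rho_{l,0}=\rho_{l,6}=1$. For $l=0$ and $l=L-1$, all $\rho_{l,i}$ are $1$ and $\gamma_l=20$.

\nd{\rm(iii)} Every member of $\mathscr{H}$ occurs among $\varphi_8,\ldots,\varphi_{L-1}$, and the other functions in this list are $\ge1$ on $[0,21]^6$.
\end{lem}

\begin{proof}
For $\rho\in(\Q_{>0})^5$, set
$$
T_\rho(z_1,\ldots,z_6):=(z_2,\ldots,z_6,-z_1-\rho_1z_2-\cdots-\rho_5z_6).
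$$
We claim that these maps generate ${\rm SL}_6(\Q)$ as a semigroup. Identify $\Q^6$ with the hyperplane $z_1+\cdots+z_7=0$ of $\Q^7$. Then $T:=T_{(1,\ldots,1)}$ is the cyclic shift, of order $7$. The map $T_\rho T^6$ adds $\sum_{i\le5}(1-\rho_i)z_i$ to $z_6$ and fixes $z_1,\ldots,z_5$. Taking powers, we get all transvections in the direction $\e_6-\e_7$. Conjugating by $T$, we get those in each direction $\e_i-\e_{i+1}$. These include the elementary matrices for a basis of the hyperplane, which proves the claim.

Hence the linear part of $\Psi$ is a product of $L$ maps $T_\rho$ such that the linear part of each member of $\mathscr{H}$ is the last row of its own partial product. By inserting copies of $T^7$, we may assume that the product begins and ends with $T^7$, and that $L$ is as required. This defines the linear parts of the $\varphi_i$. The constant terms of $\varphi_7$ and $\varphi_L$ are determined by $\gamma_0=\gamma_{L-1}=20$. Those of $\varphi_8,\ldots,\varphi_{L-1}$ are free, and we choose them to satisfy (iii).
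\end{proof}

Now we construct the reflection graph. We index the coordinates of $\R^8$ by $\Z/8\Z$. For a large integer $\tau$, to be fixed later, we put
$$
\hat m_i:=m_i-(m_{i-1}+m_{i+1})/\tau\quad\text{and}\quad W(\m):=(\hat m_1,\hat m_2,\hat m_5,\hat m_6).
$$
At each vertex of $\Delta$, assign the {\it ports} $0$ and $4$ to the two outgoing arrows, and also to the two incoming arrows. For an arrow $a$ leaving by the port $o$ and arriving by the port $o'$, consider the equations
\begin{equation}\label{eq:slow}
\begin{gathered}
W(\m')=\Phi_a(W(\m)),\\
\hat m'_{o'+3}-1=(\hat m_{o+3}-1)/100,\qquad
\hat m_{o+4}-1=(\hat m'_{o'+4}-1)/100.
\end{gathered}
\end{equation}
They express $(\hat m'_{o'+1},\ldots,\hat m'_{o'+6})$ as $\Psi_a(\hat m_{o+1},\ldots,\hat m_{o+6})$, where $\Psi_a$ is an affine map of determinant $1$ which does not depend on $\tau$. Apply Lemma~\ref{lem:control} to $\Psi_a$ and the guards of $a$, with $L\equiv o'-o$. Then replace $a$ by a path of $L$ edges with directions $o,o+1,\ldots,o+L-1$. We call the vertices coming from $\Delta$ {\it hubs}.

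At a hub, the outgoing edges have directions $0$ and $4$, and the incoming ones have directions $7$ and $3$. The edges next to them have directions $1,5,6,2$. Hence any three consecutive edges of a walk have distinct directions. For each $i$, delete the edges of direction $i$, number the components, and let $v_i$ be the number of the component containing $v$. The components have diameter at most $14$, while every cycle has length at least $40$. So the ends of an edge $e$ differ exactly in the coordinate $j(e)$. Moreover, two vertices which agree outside a set of at most two coordinates are joined by a path using only those directions. This path has length at most the size of the set. It follows that the vertices are distinct points and that (A1) holds.

On the path of $a$, write the starting point as $(m_o,\ldots,m_{o+7})=(x_0,\ldots,x_7)$. We let the $l$-th edge, for $0\le l<L$, replace $x_l$ by $x_{l+8}$ according to
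\begin{equation}\label{eq:rec}
x_l+x_{l+8}=-\tau\gamma_l+\sum_{i=1}^7(\tau\rho_{l,i-1}-\rho_{l,i}-\rho_{l,i-2})x_{l+i},
\end{equation}
where $\rho_{l,i}:=0$ for $i<0$ and $i>6$. The right-hand side is our $U_e$, and (A2) holds for large $\tau$. With $\hat x_i:=x_i-(x_{i-1}+x_{i+1})/\tau$, the equation (\ref{eq:rec}) says that $\sum_i\rho_{l,i}\hat x_{l+1+i}=\gamma_l$. Therefore, the equations (\ref{eq:rec}) together are equivalent to
\begin{equation}\label{eq:hat}
\hat x_i=\varphi_i(\hat x_1,\ldots,\hat x_6)\qquad(1\le i\le L+6).
\end{equation}
In particular, the image $\m'$ of $\m$ at the end of the path satisfies (\ref{eq:slow}) exactly.

Below, the constants in $O(\cdot)$ depend only on $\Delta$ and the $\varphi_i$, and can be computed from them. Thus we can compute a value of $\tau$ large enough for all the estimates. By (\ref{eq:rec}), we may take $C=O(1)$ in (\ref{eq:const}). For an edge $e$ of direction $j$ at a hub, Lemma~\ref{lem:control}~(ii) gives
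\begin{equation}\label{eq:hub}
\sigma_e(\m)_j=\tau\Bigl(\sum\nolimits_{i\ne j}m_i-20\Bigr)+O(|\m|).
\end{equation}
It remains to prove the next two lemmas.

\begin{lem}
If the machine is mortal, then there is no bounded orbit.
\end{lem}

\begin{proof}
Suppose that there is one. Its coordinates lie in $[0,C]$ by (2$^\circ$), so $\hat x_i=x_i+O(1/\tau)$. By (\ref{eq:hat}) and Lemma~\ref{lem:control}~(iii), the guards are $\ge-\gamma$ at the starting point of each path traversed, in whichever direction it is traversed. So $W(\m)\in[0,3]^4$ at each hub visited. At such a hub, (\ref{eq:hub}) shows that
$$
\sum\nolimits_{i\ne j}m_i\ge20-O(1/\tau)\qquad(j=0,3,4,7),
$$
with equality up to $O(1/\tau)$ for the two edges used by the walk. In particular, $m_i\le20+O(1/\tau)$ for all $i$.

Suppose that both of these edges are incoming. By (\ref{eq:slow}), we have $m_3,m_7\le1.2$. Comparing the sums for $j=0,4$ with the sum for $j=7$, we get $m_0,m_4\le1.3$. Then $\sum_{i\ne7}m_i<16$, a contradiction. The case of two outgoing edges is symmetric. Hence, after reversing it if necessary, the walk follows a directed path of $\Delta$. By (\ref{eq:slow}), the points $W(\m)$ at the hubs form a $(-\gamma)$-trajectory. This contradicts Lemma~\ref{lem:affine}~(ii).
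\end{proof}

\begin{lem}
If the machine is not mortal, then there is an aperiodic bounded orbit.
\end{lem}

\begin{proof}
Take $(a_l,W_l)$ as in Lemma~\ref{lem:affine}~(iii). We look for a bounded sequence $(\m_l)$ such that $W(\m_l)=W_l$ and the path of $a_l$ carries $\m_l$ to $\m_{l+1}$.

Suppose that $\m$ and $\m'$ satisfy (\ref{eq:slow}) for an arrow $a$. Evaluate the $\varphi_i$ at $(\hat m_{o+1},\ldots,\hat m_{o+6})$. In particular,
$$
\varphi_7=20-\sum_{i=1}^6\hat m_{o+i}\quad\text{and}\quad\varphi_L=20-\sum_{i=1}^6\hat m'_{o'+i}.
$$
The system $\hat x_i=\varphi_i$ $(7\le i\le L)$, with $x_6:=m_{o+6}$ and $x_{L+1}:=m'_{o'+1}$, is diagonally dominant. Its unique solution is affine in $(\m,\m')$, and differs from $x_i=\varphi_i$ by coefficients of size $O(1/\tau)$. By (\ref{eq:hat}), the path carries $\m$ to $\m'$ if and only if
\begin{equation}\label{eq:match}
x_7=m_{o+7}\quad\text{and}\quad x_L=m'_{o'}.
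\end{equation}
So we must solve a linear system in the Banach space of bounded sequences. It consists of $W(\m_l)=W_l$, the last two equations of (\ref{eq:slow}), and (\ref{eq:match}).

First put $1/\tau=0$. If the walk arrives at the $l$-th hub by the port $o'$ and leaves by the port $o$, denote the coordinates $m_{o'-1},m_{o'+3},m_o,m_{o+4}$ of $\m_l$ by $A_l^*,A_l,B_l^*,B_l$. Let $w_l\in[4,8]$ be the coordinate sum of $W_l$. The system becomes
\begin{gather*}
(m_1,m_2,m_5,m_6)=W_l,\qquad A_l^*=B_l^*=20-w_l-A_l-B_l,\\
A_{l+1}-1=(A_l^\circ-1)/100,\qquad B_l-1=(B_{l+1}^\circ-1)/100.
\end{gather*}
Here, $A_l^\circ$ is $A_l$ or $A_l^*$, and $B_l^\circ$ is $B_l$ or $B_l^*$, according to the ports. This is a fixed point problem for $(A_l,B_l)_l$ with contraction constant at most $1/50$. So the operator of the system has an inverse of norm $O(1)$, and the solution satisfies $A_l,B_l\in[1,1.2]$ and $A_l^*=B_l^*\in[9,14]$. For large $\tau$, the actual system therefore has a solution within $O(1/\tau)$ of this one.

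We check that the resulting points lie in the sets $\Ad_v$. The coordinates at the hubs are at least $1-O(1/\tau)$. The remaining coordinates along the walk are $x_i=\varphi_i+O(1/\tau)$ for $8\le i<L$, and $\varphi_i\ge\gamma$ by Lemma~\ref{lem:control}~(iii). So all of them are positive. Any other walk branches off at a hub, through an edge of direction $j=o'+3$ or $j=o+4$. There, $\sum_{i\ne j}m_i-20$ equals $A_l^*-A_l$ or $B_l^*-B_l$ up to $O(1/\tau)$, and hence exceeds $7$. By (\ref{eq:hub}), the new coordinate is at least $7\tau-O(1)$. By (1$^\circ$) and (2$^\circ$), all further images are nonnegative.

Thus we have a bounded orbit. By (\ref{eq:slow}), the reflections between two visits to a hub act on $W(\m)$ by the composite of the corresponding maps $\Phi_a$. So the orbit is aperiodic by Lemma~\ref{lem:affine}~(iii).
\end{proof}

This completes the proof of Theorem~\ref{thm:TM}, and hence of Theorem~\ref{thm:main}.

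\section{Consequences}\label{sect:cons}

The choice of the weight in Theorem~\ref{thm:main} is not essential.

\begin{cor}
Let $n\ge18$, and fix ${\bf0}\ne\w\in\R^n$ whose entries span a $\Q$-vector space of dimension at most $n-16$. Then no algorithm decides, for given $f_1,\ldots,f_r\in\Q[x_1,\ldots,x_n]$, whether $\inw k[f_1,\ldots,f_r]$ is finitely generated. This applies to every nonzero $\w\in\Z^n$, and in particular to the algebra of leading forms.
\end{cor}

\begin{proof}
Put $\bb_1:={\bf0}$. Choose linearly independent $\bb_2,\ldots,\bb_{18}\in\Z^n$ with $\w\cdot\bb_i=0$ for $i\le17$ and $\w\cdot\bb_{18}>0$. Choose $\bb\in\Z^n$ outside their span such that all $\bb+\bb_i$ are nonnegative. Then the substitution $x_i\mapsto\x^{\bb+\bb_i}$ is injective. For a homogeneous polynomial in $18$ variables, it sends the initial form for $(0,\ldots,0,1)$ to the initial form of the image for $\w$. Monomials of different degrees have different images. So the two initial algebras are isomorphic for the algebras in Theorem~\ref{thm:main}.
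\end{proof}

\begin{cor}
Let $\w=(0,\ldots,0,1)$. No computable function of homogeneous $f_1,\ldots,f_r\in\Q[x_1,\ldots,x_{18}]$ bounds the degrees needed to generate $\inw k[f_1,\ldots,f_r]$ in all cases where this algebra is finitely generated.
\end{cor}

\begin{proof}
The algebras $A:=k[f_1,\ldots,f_r]$ and $\inw A$ have the same Hilbert series. Given a bound, we could compute the subalgebra generated by the part of $\inw A$ up to that degree, and compare its Hilbert series with that of $A$. This would decide finite generation.
\end{proof}

\begin{rem}
If the machine is not mortal, then $\sA$ has no finite SAGBI basis for any monomial order refining $\w$, since such a basis would give generators of $\inw\sA$. If the machine is mortal, our argument does not provide a monomial order with a finite SAGBI basis. This is what is missing for extending Theorem~\ref{thm:main} to a fixed monomial order. We have made no attempt to minimize the numbers $16$ and $18$.
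\end{rem}

\end{document}
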